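\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\btau}{\bar\tau}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the multivariate stable\\ mixing local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proof of the mixing local limit theorem of Melbourne, P\`ene
and Terhesiu for $d$-dimensional observables with an $\alpha$-stable limit.
For Gibbs-Markov semiflows and Young towers, the theorem follows from one
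resolvent integral, with no local limit theorem and no local large deviations
for the induced map. We also give a short proof of the abstract version.
When $d<\alpha^2$, the resolvent argument removes the joint nondegeneracy
assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

A local limit theorem gives the probability that a Birkhoff sum lies in a
window of fixed size. Such theorems were obtained by Aaronson \& Denker~\cite{AD}
for Gibbs-Markov maps with stable limits, and by Gou\"ezel~\cite{G05} for Young
towers in the diffusive regime. Dolgopyat \& N\'andori~\cite{DN} treated
diffusive suspension flows (see also~\cite{AN}), and P\`ene \&
Terhesiu~\cite{PT} treated the infinite horizon Lorentz flow.

Recently, Melbourne, P\`ene \& Terhesiu~\cite{MPT} proved a mixing local limit
theorem (MLLT) for $\R^d$-valued observables with an $\alpha$-stable limit,
$\alpha\in(1,2]$. Their result has an abstract form~\cite[Theorem~2.2]{MPT},
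which assumes a joint MLLT and joint local large deviations (LLD) for the
induced observable and the roof function. It also has a dynamical
form~\cite[Theorems~1.2 and~7.2]{MPT}, obtained by verifying these assumptions.

Here we reprove both forms, as Theorems~\ref{thm:abs} and~\ref{thm:GM}.
Our proof of the dynamical form uses neither the abstract form nor the two joint
estimates. Two examples, justified in Section~\ref{sec:app}, show what it gives.

\begin{example}
Let $M=[0,1]$ and, following~\cite{CFKM}, let
\begin{equation}\label{eq:T}
Tx=\begin{cases} x(1+(3x)^{1/\alpha}), & 0\le x<\frac13,\\
3x-1, & \frac13\le x<\frac23,\\
1-(1-x)(1+(3-3x)^{1/\alpha}), & \frac23\le x\le1.\end{cases}
\end{equation}
Denote its absolutely continuous invariant probability measure by $\mu_M$.
Take $a_n=n^{1/\alpha}$ if $\alpha<2$ and $a_n=(n\log n)^{1/2}$ if $\alpha=2$,
and write $v_n=\sum_{j<n}v\circ T^j$.
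\end{example}

\begin{thm}\label{thm:T}
Let $v:M\to\R$ be H\"older with mean zero, and with $v(0)$, $v(1)$ not both
zero. Suppose that $e^{isv}$ is not measurably cohomologous to a constant for
any $s\ne0$. Let $g$ be the density of the stable limit of $a_n^{-1}v_n$.
For $\zeta_1,\zeta_2\in C_c((0,1))$, $f\in C_c(\R)$ and $q\in\R$,
\[
a_n\int_M\zeta_1\;\zeta_2\circ T^n\;f(v_n-qa_n)\,d\mu_M\to
g(q)\int_M\zeta_1\,d\mu_M\int_M\zeta_2\,d\mu_M\int_\R f(x)\,dx .
\]
\end{thm}

This contains~\cite[Theorem~1.2]{MPT}, where $v(0)$ and $v(1)$ are required to
be distinct and both nonzero.

\begin{example}\label{ex:Thaler}
Consider a Thaler map as in~\cite[Example~1.3]{MPT}, with neutral fixed points
$p_1,\dots,p_k$, and an aperiodic mean zero H\"older observable $v:M\to\R^d$.
The same limit holds with prefactor $a_n^d$, for $\zeta_1,\zeta_2$ supported
away from the $p_i$, in each of two cases. The first is that $d<\alpha^2$ and
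the $v(p_i)$ span $\R^d$. The second is that the $(v(p_i),1)$ span $\R^{d+1}$
and every $v(p_i)$ has positive first coordinate. The H\"older exponent is
arbitrary in both cases.
\end{example}

Both forms of the MLLT reduce to a renewal theorem. In~\cite{MPT}, the terms of
the renewal series are estimated one at a time. This needs the joint MLLT near
the typical lap number, and LLD (adapted from~\cite{MT}) in three further
ranges. For Gibbs-Markov maps we sum the series first. The sum is the Fourier
integral of a resolvent whose norm is easy to bound, and Cauchy's estimates turn
this bound into an integrable majorant.

Studying renewal measures through a resolvent is an old idea.
Babillot~\cite{Ba} and Guibourg \& Herv\'e~\cite{GH} did so for multidimensional
Markov walks with drift and finite variance, using dyadic decompositions.
Gou\"ezel~\cite{G04,G05} used perturbed renewal operators and Banach algebra
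methods to prove limit theorems for intermittent maps and towers.
The shift by half a period in~\eqref{eq:shift} is classical; compare~\cite{GL,MT}.
For independent lattice increments, the renewal theorem needed here is due to
Berger~\cite[Theorem~3.3]{Be}, whose proof goes through LLD and whose
condition~(ii) becomes $d<\alpha^2$. What we add is the treatment of the
resolvent integral in Lemma~\ref{lem:key}, which needs fewer than two
derivatives of the transfer operator in every dimension.

Three comments on scope are in order.
\begin{itemize}
\item[(i)] Our proof of the abstract form shares its outline with~\cite{MPT}.
It uses two ranges of lap numbers instead of four, avoids the double limit, and
replaces~\cite[Appendix~A]{MPT} by a direct comparison of sets.
\item[(ii)] For $d\ge\alpha^2$ we keep the extra hypothesis (N3) of~\cite{MPT}.
\item[(iii)] Aperiodicity is a hypothesis. We do not reprove that it is
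typical~\cite[Section~4.4]{MPT}.
\end{itemize}

Section~\ref{sec:abs} contains the reduction to a renewal theorem and the
abstract MLLT. Section~\ref{sec:GM} proves the dynamical form and does not
depend on Subsection~\ref{sec:pfabs}. Section~\ref{sec:two} extends it to
invertible systems, and Section~\ref{sec:app} gives the applications.
No result of~\cite{MPT} is used.

\paragraph{Notation}
We write $x\ll y$ for $x=O(y)$, and $x\approx y$ when $x\ll y\ll x$.
Estimates involving $t$ are for large $t$. The Lebesgue measure of $E$ is $|E|$,
and $E$ is a \emph{Jordan set} if it is a bounded Borel set with
$|\partial E|=0$. The ball of radius $h$ about $z$ is $B_h(z)$.
We use Potter's bounds~\cite[Theorem~1.5.6]{BGT}: if $f$ is regularly varying of
index $\kappa$ and $\eps>0$, then
$(y/x)^{\kappa-\eps}\ll f(y)/f(x)\ll(y/x)^{\kappa+\eps}$ for $x\le y$ near the
point ($0$ or $\infty$) where $f$ varies regularly.

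\section{Abstract stable MLLT for suspension flows}\label{sec:abs}

\subsection{Setting and hypotheses}

Let $F$ preserve a probability measure $\mu$ on $Y$, and let
$\tau:Y\to(0,\infty)$ have finite mean $\btau$. The suspension semiflow $F_t$ on
$Y^\tau=\{(y,u):0\le u<\tau(y)\}$ preserves
$\mu^\tau=(\mu\times\mathrm{Leb})/\btau$. Given an integrable mean zero
observable $w:Y^\tau\to\R^d$, put $w_t=\int_0^tw\circ F_u\,du$ and
\begin{gather*}
H(y,u)=\int_0^uw(y,u')\,du',\qquad W(y)=\int_0^{\tau(y)}w(y,u)\,du,\\
S=(W,\tau),\qquad \Psi=(W,\tau-\btau).
\end{gather*}
For functions on $Y$, a subscript $n$ denotes the Birkhoff sum under $F$.
The lap number $n_t(y,u)$ is defined by
$\tau_{n_t}(y)\le u+t<\tau_{n_t+1}(y)$, and
\begin{equation}\label{eq:cob}
w_t=W_{n_t}+H\circ F_t-H .
\end{equation}

Let $\alpha\in(1,2]$ and let $\ell$ be slowly varying. Put $\tilde\ell=\ell$ if
$\alpha<2$, and $\tilde\ell(x)=1+\int_1^{1+x}\ell(u)u^{-1}\,du$ if $\alpha=2$.
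Choose $a_t\to\infty$ with $a_t^\alpha\sim t\tilde\ell(a_t)$; this function is
regularly varying of index $1/\alpha$. Fix $q\in\R^d$ and write $x_t=qa_t$.
The proofs use only that $x_t/a_t\to q$.

Let $\cA_0$ be a family of measurable subsets of $Y$. Let $\cA$ consist of the
sets $A_0\times I$ with $A_0\in\cA_0$ and $I$ a subinterval of
$[0,\inf_{A_0}\tau]$. The hypotheses of~\cite{MPT} are the following.

\begin{description}
\item[(N1)] There is a continuous probability density $g_{d+1}$ on $\R^{d+1}$
such that, for $A_0,B_0\in\cA_0$ and Jordan sets $E\subset\R^{d+1}$,
\[
a_n^{d+1}\mu\big(A_0\cap F^{-n}B_0\cap\{\Psi_n\in za_n+E\}\big)
\to g_{d+1}(z)\mu(A_0)\mu(B_0)|E|
\]
locally uniformly in $z$.
\item[(N2)] For each $h>0$ there are arbitrarily small $r>0$ such that
\[
\mu(\Psi_n\in B_h(z))\ll\frac n{a_n^{d+1}}\,\frac{\tilde\ell(|z|)}{|z|^\alpha}
\big(1+(|z|/a_n)^r\big),\qquad n\ge1,\ z\in\R^{d+1}.
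\]
\item[(N3)] If $d\ge\alpha^2$, there is $\gamma>(d-\alpha^2)/(d+1-2\alpha)$ such
that, for bounded $E\subset\R^{d+1}$ and $I\subset\R$,
\[
\mu^\tau\big((y,u):u\in I,\ n_t\le t^\gamma,\ S_{n_t}\in(x_t,t)+E\big)=o(a_t^{-d}).
\]
\item[(N4)] $H$ is bounded on each $A\in\cA$. For each $\delta>0$, there are
finitely many disjoint subsets $A_i\in\cA$ of $A$ with
$\operatorname{diam}H(A_i)<\delta$ and $\mu^\tau(A\setminus\bigcup A_i)<\delta$.
\end{description}
The threshold in (N3) lies in $[0,1)$, so we may take $\gamma<1$.
When $d<\alpha^2$ we set $\gamma=0$. In both cases let
$N=\lceil t^\gamma\rceil$.

\begin{thm}\label{thm:abs}
Suppose that (N1)--(N4) hold, and let
$g(q)=\btau^{d/\alpha}\int_\R g_{d+1}(\btau^{1/\alpha}q,y)\,dy$.
For all $A,B\in\cA$ and Jordan sets $K\subset\R^d$,
\begin{equation}\label{eq:MLLT}
\lim_{t\to\infty}a_t^d\mu^\tau\big(A\cap F_t^{-1}B\cap\{w_t\in x_t+K\}\big)
=g(q)\mu^\tau(A)\mu^\tau(B)|K| .
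\end{equation}
\end{thm}

\subsection{Reduction to a renewal theorem}

For $A_0,B_0\in\cA_0$, define measures on $\R^{d+1}$ by
\[
\nu_t(E)=a_t^d\sum_{n\ge N}\mu\big(A_0\cap F^{-n}B_0\cap\{S_n\in(x_t,t)+E\}\big).
\]
The renewal theorem that we need is
\begin{equation}\label{eq:R}
\nu_t(E)\to\btau^{-1}g(q)\mu(A_0)\mu(B_0)|E|
\quad\text{for all $A_0,B_0\in\cA_0$ and Jordan sets $E$.}
\end{equation}

\begin{lemma}\label{lem:red}
If \eqref{eq:R}, (N3) and (N4) hold, then so does \eqref{eq:MLLT}.
\end{lemma}

\begin{proof}
Let $A=A_0\times I$ and $B=B_0\times J$. As in~\cite{AN,DN,MPT}, we split
according to the lap number. Up to a null set, we have $n_t=n$ and
$F_t(y,u)\in B$ exactly when $F^ny\in B_0$ and $\tau_n(y)-t\in u-J$.
The terms $n<N$ contribute $o(a_t^{-d})$: this is (N3) if $d\ge\alpha^2$, and
otherwise the only such term is $n=0$, which vanishes for large $t$.
By~\eqref{eq:R} and bounded convergence,
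\begin{align}\nonumber
a_t^d\mu^\tau\big(A\cap F_t^{-1}B\cap\{W_{n_t}\in x_t+K\}\big)
&=\btau^{-1}\int_I\nu_t\big(K\times(u-J)\big)\,du+o(1)\\
&\to g(q)\mu^\tau(A)\mu^\tau(B)|K|.\label{eq:W}
\end{align}

It remains to replace $W_{n_t}$ by $w_t$. Given $\eps>0$, choose
$\delta\in(0,\eps)$ and Jordan sets $K^\pm$ with
\[
K^-+B_{2\delta}(0)\subset K,\qquad K+B_{2\delta}(0)\subset K^+,\qquad
|K^+|-|K^-|<\eps .
\]
Take $A_i\subset A$ and $B_j\subset B$ from (N4). On $A_i\cap F_t^{-1}B_j$, the
difference $w_t-W_{n_t}$ is within $2\delta$ of a constant $c_{ij}$,
by~\eqref{eq:cob}. On this set, therefore,
\[
\{W_{n_t}\in x_t-c_{ij}+K^-\}\subset\{w_t\in x_t+K\}
\subset\{W_{n_t}\in x_t-c_{ij}+K^+\}.
\]
By~\eqref{eq:W}, these sets together contribute
$g(q)\mu^\tau(A)\mu^\tau(B)|K|+O(\eps)$ to~\eqref{eq:MLLT} for large $t$.

On the rest of $A\cap F_t^{-1}B$, the condition $w_t\in x_t+K$ forces
$W_{n_t}\in x_t+K'$, where $K'$ is a fixed ball containing $K+H(A)-H(B)$.
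Apply~\eqref{eq:W} with $K'$ to $(A,B)$, and subtract the same limits for all
$(A_i,B_j)$. This shows that the rest contributes at most
$2\delta g(q)|K'|+o(1)$. Now let $\eps\to0$.
\end{proof}

\begin{rmk}[Discrete time]\label{rmk:disc}
Suppose that $\tau$ is integer-valued. Restrict $u$ and $t$ to integers, use
counting measure in $u$, and take $I=\{i\}$ with $0\le i<\inf_{A_0}\tau$.
Then $F_1$ is a tower map. Lemma~\ref{lem:red} holds with the same proof,
provided~\eqref{eq:R} is read for sets $E=K\times\{j\}$, $j\in\Z$, with
$|E|=|K|$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:abs}}\label{sec:pfabs}

We verify~\eqref{eq:R}. Write $\nu_t(E)=a_t^d\sum_{n\ge N}Q_n$, where
\[
Q_n=\mu\big(A_0\cap F^{-n}B_0\cap\{\Psi_n\in z_n+E\}\big),\qquad
z_n=(x_t,t-n\btau).
\]
Fix a small $\eps>0$ and take $r<\eps$ in (N2).

If $N\le n<t/(2\btau)$, then $|z_n|\approx t$, so
$Q_n\ll t^{3\eps-\alpha}n^{1-(d+1)/\alpha}$. Summing,
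\[
a_t^d\sum_{N\le n<t/(2\btau)}Q_n\ll
t^{5\eps}\big(t^{2-\alpha-1/\alpha}+t^{(d-\alpha^2-\gamma(d+1-2\alpha))/\alpha}\big).
\]
Both exponents inside the bracket are negative, so this tends to zero.

For the other terms put $n(y)=\lfloor(t-ya_t)/\btau\rfloor$. Then
\[
a_t^d\sum_{n\ge t/(2\btau)}Q_n
=\btau^{-1}\int_\R a_t^{d+1}Q_{n(y)}\,1_{\{n(y)\ge t/(2\btau)\}}\,dy .
\]
Locally uniformly in $y$, we have $a_t/a_{n(y)}\to\btau^{1/\alpha}$ and
$z_{n(y)}/a_t\to(q,y)$. So by (N1) the integrand converges locally uniformly to
\[
\btau^{(d+1)/\alpha}g_{d+1}(\btau^{1/\alpha}q,\btau^{1/\alpha}y)\,\mu(A_0)\mu(B_0)|E|,
\]
whose integral is $g(q)\mu(A_0)\mu(B_0)|E|$. For $|y|\ge1$ and
$n=n(y)\ge t/(2\btau)$, we have $|z_n|\approx|y|a_t$ and $t\ll n\ll t|y|$.
Since $n/a_n^{d+1}$ is regularly varying of nonpositive index, (N2) and
Potter's bounds give
\[
a_t^{d+1}Q_n\ll t|y|^\eps\,\frac{\tilde\ell(|y|a_t)}{(|y|a_t)^\alpha}\,|y|^\eps
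\ll|y|^{3\eps-\alpha}.
\]
This is integrable on $|y|\ge1$, and dominated convergence yields~\eqref{eq:R}.
\qed

\section{Stable MLLT for Gibbs-Markov semiflows and towers}\label{sec:GM}

\subsection{Setting and statement}

Let $\{Y_j\}$ be a countable partition of $Y$ that separates orbits. Let
$s(y,y')$ be the first time that the orbits of $y,y'$ lie in different elements,
and let $d_\theta(y,y')=\theta^{s(y,y')}$. Assume that $F$ is a mixing
\emph{Gibbs-Markov map}. That is, $F$ maps each $Y_j$ bijectively onto a union of
partition elements, $\inf_j\mu(FY_j)>0$, and the logarithm of the Jacobian is
uniformly $d_{\theta_0}$-Lipschitz on the $Y_j$ for some $\theta_0\in(0,1)$.
Let $\cA_0$ consist of the measurable sets with $\mu$-null boundary.
We suppose that
\begin{equation}\label{eq:reg}
|\Psi(y)-\Psi(y')|\ll M_j\,d_{\theta_0}(y,y')\quad\text{for }y,y'\in Y_j,
\qquad\text{where } M_j=1+\inf\nolimits_{Y_j}|\Psi| .
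\end{equation}

We also suppose that $\Psi\notin L^2$ is \emph{regularly varying}:
$\mu(|\Psi|>x)\sim x^{-\alpha}\ell(x)$, and the law of $\Psi/|\Psi|$ given
$|\Psi|>x$ converges weakly to a measure $\Sigma$ as $x\to\infty$.
By the classical stable limit theorem~\cite{Rv}, sums of $n$ independent copies
of $\Psi$, divided by $a_n$, converge to a law with characteristic function
$e^{-\psi}$. Here $\psi$ is continuous and positively homogeneous of degree
$\alpha$, and $\Re\psi(\xi)$ is a positive constant times
$\int|\xi\cdot x|^\alpha\,d\Sigma(x)$.

Write $\xi=(s,b)\in\R^d\times\R$. Call $\Psi$ \emph{nondegenerate} if
$\Re\psi(\xi)>0$ for $\xi\ne0$. Call it \emph{aperiodic} if
\begin{equation}\label{eq:ap}
e^{i\xi\cdot S}v=z\,v\circ F,\qquad |z|=1,\quad |v|\equiv1,
\end{equation}
has no measurable solution $v$ with $\xi\ne0$. In discrete time, $\xi\neq0$ is
replaced here by $\xi\notin\{0\}\times2\pi\Z$.
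Let $g$ be the density on $\R^d$ with characteristic function
$e^{-\psi(s,0)/\btau}$. This agrees with Theorem~\ref{thm:abs} when $g_{d+1}$
has characteristic function $e^{-\psi}$.

\begin{thm}\label{thm:GM}
In this setting, in continuous or discrete time, let $\Psi$ be nondegenerate
and aperiodic, and let (N3) and (N4) hold. Then \eqref{eq:MLLT} holds.

If $d<\alpha^2$, it suffices to assume nondegeneracy for $\xi=(s,0)$ and
aperiodicity for $z=1$.
\end{thm}

We work under the full hypotheses until Subsection~\ref{sec:relax}.
Fix $\kappa$ and $p$ with
\begin{equation}\label{eq:kappa}
\kappa>\max\{1,d/\alpha\},\qquad 1<\kappa-\gamma(\kappa-1)<p<\alpha .
\end{equation}
This is clearly possible when $d<\alpha^2$. When $d\ge\alpha^2$, we have
$\gamma>(d-\alpha^2)/(d-\alpha)$ because $d-\alpha>d+1-2\alpha$, and so any
$\kappa$ slightly above $d/\alpha$ will do.

\subsection{Preliminaries on transfer operators}

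Choose $\eps\in(0,\alpha-p)$ and put $\theta=\theta_0^\eps$. Let $\|v\|_j$ be the
sum of the supremum norm and the $d_\theta$-Lipschitz constant of $v$ on $Y_j$.
Let $\cF_\theta$ be the space with norm $\|v\|=\sup_j\|v\|_j$. Let $L$ be the
transfer operator of $F$, and put $L(\xi)v=L(e^{i\xi\cdot S}v)$.

We use the following standard facts~\cite{AD}. The operator $L^n$ is a sum of
weighted compositions with the inverse branches of $F^n$, and the weight of the
branch onto an $n$-cylinder $C$ has norm $O(\mu(C))$. The unit ball of
$\cF_\theta$ is compact in $L^1$. Finally, $L^n$ converges exponentially in norm
to the projection $v\mapsto\int v\,d\mu$.

\begin{prop}\label{prop:L}
(a) The map $\xi\mapsto L(\xi)$ is $C^1$, with locally $(p-1)$-H\"older
derivative.

(b) The spectral radius of $L(\xi)$ is at most $1$. A number $z$ with $|z|=1$
lies in its spectrum if and only if \eqref{eq:ap} has a solution
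$v\in\cF_\theta$.
\end{prop}

\begin{proof}
(a) We use the device of enlarging $\theta$, as in the proof
of~\cite[Theorem~B.2]{MPT}. We have $\|S\|_j\ll M_j$. Since
$|e^{ix}-e^{ix'}|\le2|x-x'|^\eps$, also $\|e^{i\xi\cdot S}\|_j\ll M_j^\eps$ for
bounded $\xi$. So in the norm $\|\cdot\|_j$, the first two derivatives of
$\xi\mapsto e^{i\xi\cdot S}$ are $O(M_j^{1+\eps})$ and $O(M_j^{2+\eps})$.
Interpolating, the first derivative has $(p-1)$-H\"older constant
$O(M_j^{p+\eps})$. Now sum over $j$, using
$\|L(1_{Y_j}v)\|\ll\mu(Y_j)\|v\|_j$ and $\Psi\in L^{p+\eps}$.

(b) This is the usual argument. Compose $e^{i\xi\cdot S_n}v$ with the inverse
branch of $F^n$ with itinerary $j_0,\dots,j_{n-1}$. The result has norm
$\ll|v|_\infty(1+\sum_{i<n}\theta^{n-i}M_{j_i})+\theta^n\|v\|$.
Summing over branches and using invariance of $\mu$ gives
$\|L(\xi)^nv\|\ll|v|_\infty+\theta^n\|v\|$. Also
$|L(\xi)^nv|_\infty\ll\sum_C\mu(C)\sup_C|v|\ll|v|_1+\theta^n\|v\|$.
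So the powers of $L(\xi)$ are bounded, and
$\|L(\xi)^{2n}v\|\ll|v|_1+\theta^n\|v\|$. By Hennion's theorem~\cite{He}, this
inequality and the compactness in $L^1$ imply that the essential spectral radius
is at most $\theta^{1/2}$.

A spectral value $z$ of modulus one is therefore an eigenvalue. If
$L(\xi)v=zv$, expanding the square gives $|e^{i\xi\cdot S}v-z\,v\circ F|_2^2=0$,
and $|v|$ is constant by ergodicity. For the converse, apply $L$
to~\eqref{eq:ap}.
\end{proof}

Choose a continuous increasing function $\phi$ on $[0,\infty)$ with
$\phi(x)\sim x^\alpha\tilde\ell(1/x)$ as $x\to0$. Then $t\phi(1/a_t)\to1$, and
$x^2=o(\phi(x))$ because $\Psi\notin L^2$. Define
\[
m(s,b)=|b|+\phi(|s|).
\]

For small $\xi$, perturbation theory gives
$L(\xi)^n=\lambda(\xi)^nP(\xi)+O(\delta_0^n)$ with $\delta_0<1$. Here $\lambda$
and the eigenprojection $P$ are $C^1$, with $\lambda(0)=1$ and
$P(0)v=\int v\,d\mu$. The eigenfunction $v_\xi$ with mean $1$ is $1+O(|\xi|)$, so
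\[
\lambda(\xi)=\int e^{i\xi\cdot S}\,d\mu+\int(e^{i\xi\cdot S}-1)(v_\xi-1)\,d\mu
=e^{ib\btau}\int e^{i\xi\cdot\Psi}\,d\mu+O(|\xi|^2).
\]
The stable limit theorem says that
$n\log\int e^{i\xi'\cdot\Psi/a_n}\,d\mu\to-\psi(\xi')$ locally uniformly.
Take $n=\lfloor1/\phi(|\xi|)\rfloor$ and $\xi'=a_n\xi$, so that $|\xi'|\to1$.
We obtain
\begin{equation}\label{eq:lambda}
\log\lambda(\xi)=ib\btau-\phi(|\xi|)\big(\psi(\xi/|\xi|)+o(1)\big)
\quad\text{as }\xi\to0 .
\end{equation}

From now on $D\subset\R^{d+1}$ is compact. In discrete time we require that
$D\subset\{|b|<2\pi\}$.

\begin{prop}\label{prop:res}
There is $c>0$ such that, for $\xi=(s,b)\in D\setminus\{0\}$ and $n\ge0$,
\[
\|(I-L(\xi))^{-1}\|\ll1/m(\xi),\qquad \|L(\xi)^n\|\ll e^{-cn\phi(|s|)} .
\]
\end{prop}

\begin{proof}
Near $0$, nondegeneracy and~\eqref{eq:lambda} give
$-\Re\log\lambda\gg\phi(|\xi|)$ and $\log\lambda=ib\btau+O(\phi(|\xi|))$.
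Hence $|1-\lambda|\approx|\log\lambda|\gg m$, and both bounds follow.
Away from $0$, the spectral radius is less than $1$ by aperiodicity. There the
powers decay at a uniform exponential rate, by continuity and compactness.
\end{proof}

\subsection{The resolvent integral}

For $\chi\in C_c^\infty(\R^{d+1})$, write
$\check\chi(z)=\int\chi(\xi)e^{i\xi\cdot z}\,d\xi$.

\begin{lemma}\label{lem:key}
Let $\chi$ be smooth and supported in the interior of $D$. Let
$\zeta_1\in\cF_\theta$ and $\zeta_2\in L^\infty$, and put
$c_0=\chi(0)\int\zeta_1\,d\mu\int\zeta_2\,d\mu$. Then
\[
a_t^d\sum_{n\ge N}\int_Y\zeta_1\;\zeta_2\circ F^n\;\check\chi\big(S_n-(x_t,t)\big)\,d\mu
\to(2\pi)^{d+1}c_0\,\btau^{-1}g(q).
\]
\end{lemma}

\begin{proof}
For an operator $U$ on $\cF_\theta$ with $I-U$ invertible, define
\[
\Phi(U)=\int_Y\zeta_2\;U^N(I-U)^{-1}\zeta_1\,d\mu .
\]
Put $f(\xi)=\chi(\xi)\Phi(L(\xi))$ and
$\cI_t(s)=\int_\R e^{-ibt}f(s,b)\,db$.

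The $n$th term of the series is
$\int\chi(\xi)e^{-i\xi\cdot(x_t,t)}\int_Y\zeta_2\,L(\xi)^n\zeta_1\,d\mu\,d\xi$.
The partial sums $(L(\xi)^N-L(\xi)^n)(I-L(\xi))^{-1}\zeta_1$ are $O(1/m)$ in
$L^1$, and $1/m$ is integrable on $D$. So we may sum under the integral.
After the substitution $s=\sigma/a_t$, the expression in the lemma becomes
\begin{equation}\label{eq:int}
\int_{\R^d}e^{-i\sigma\cdot x_t/a_t}\,\cI_t(\sigma/a_t)\,d\sigma .
\end{equation}
We apply dominated convergence to~\eqref{eq:int}. Let $h=\pi/t$ and
$\Delta f(s,b)=f(s,b+h)-f(s,b)$. Since $e^{iht}=-1$,
\begin{equation}\label{eq:shift}
\cI_t(s)=(-2)^{-k}\int_\R e^{-ibt}\Delta^kf(s,b)\,db\qquad\text{for all }k\ge1 .
\end{equation}
For fixed $k$ and large $t$, the integrand vanishes unless
$\{s\}\times[b,b+kh]\subset D$.

\medskip\noindent\emph{Step 1: bounded $\sigma$.}
Fix $\Lambda\ge1$ and let $0<|\sigma|\le\Lambda$. Put
$f_t(\beta)=t^{-1}f(\sigma/a_t,\beta/t)$. By~\eqref{eq:shift} with $k=1$,
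\[
\cI_t(\sigma/a_t)=\frac12\int_\R e^{-i\beta}\big(f_t(\beta)-f_t(\beta+\pi)\big)\,d\beta .
\]
By~\eqref{eq:lambda},
$t\log\lambda(\sigma/a_t,\beta/t)\to i\beta\btau-\psi(\sigma,0)$.
Since $N=o(t)$, it follows that $\lambda^N\to1$ and
\[
f_t(\beta)\to\frac{c_0}{\psi(\sigma,0)-i\beta\btau}.
\]
When $b$ increases by $h$, the operator $\chi(\xi)L(\xi)^N$ changes by $O(Nh)$,
by telescoping. Together with the resolvent identity, this gives
\[
|\Delta f(s,b)|\ll\frac h{m(s,b)\,m(s,b+h)}+\frac{Nh}{m(s,b)} .
\]
By Potter's bounds, $t\phi(|\sigma|/a_t)\gg|\sigma|^3$. Only $|\beta|\ll t$
matters, and there $N/t\ll(1+|\beta|)^{\gamma-1}$. Hence
\[
|f_t(\beta)-f_t(\beta+\pi)|\ll\frac1{|\beta|+|\sigma|^3}
\Big(\frac1{|\beta+\pi|+|\sigma|^3}+\frac1{(1+|\beta|)^{1-\gamma}}\Big).
\]
Integrating over $\beta$ gives
\begin{equation}\label{eq:small}
|\cI_t(\sigma/a_t)|\ll1+\big|\log|\sigma|\big|\qquad\text{for }0<|\sigma|\le\Lambda .
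\end{equation}
The same majorant lets us pass to the limit in the $\beta$-integral. Undo the
shift by $\pi$ and close the contour in the lower half plane. For every
$\sigma\ne0$, this gives
\begin{equation}\label{eq:limit}
\cI_t(\sigma/a_t)\to\lim_{X\to\infty}\int_{-X}^X
\frac{c_0\,e^{-i\beta}\,d\beta}{\psi(\sigma,0)-i\beta\btau}
=2\pi c_0\,\btau^{-1}e^{-\psi(\sigma,0)/\btau}.
\end{equation}

\medskip\noindent\emph{Step 2: large $\sigma$.}
Fix an integer $k\ge\kappa$ with $k(1-\gamma)\ge2$. Let $\xi=(s,b)\in D$ with
$|s|\ge\Lambda/a_t$, and abbreviate
\[
\phi=\phi(|s|),\qquad m=m(\xi),\qquad\rho=\min\{m,1/N\},\qquad
\Omega=e^{-cN\phi}/m .
\]
For large $t$ we have $tm\ge t\phi\ge\Lambda^\alpha/2$. So $h/\rho$ is as small
as we wish once $\Lambda$ and $t$ are large.

Consider the ball of operators $\|U-L(\xi)\|<\delta\rho$, where $\delta$ is a
small constant. By Proposition~\ref{prop:res} and the Neumann series,
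$\|(I-U)^{-1}\|\ll1/m$ on this ball. Expand $U^N$ as a sum of words in $L(\xi)$
and $U-L(\xi)$, and bound each block of factors $L(\xi)$ by
Proposition~\ref{prop:res}. For some constant $C$, this gives
\[
\|U^N\|\le C\big(e^{-c\phi}+C\delta\rho\big)^N\ll e^{-cN\phi}.
\]
Thus $\Phi$ is holomorphic and $O(\Omega)$ on the ball. By Cauchy's estimates,
its $j$th derivative is $O(\Omega\rho^{-j})$ on the ball of half the radius.

By Proposition~\ref{prop:L}(a), $L(s,b+u)=L(\xi)+u\,\partial_bL(\xi)+O(h^p)$ for
$0\le u\le kh$. Hence
\[
f(s,b+u)=\chi(s,b+u)\,\Phi\big(L(\xi)+u\,\partial_bL(\xi)\big)+O(\Omega h^p/\rho).
\]
The main term is smooth in $u$, with $k$th derivative $O(\Omega\rho^{-k})$.
Therefore
\[
|\Delta^kf(s,b)|\ll\Omega\big((h/\rho)^k+h^p/\rho\big)
\ll\frac1m\Big((tm)^{-k}+t^{-p}(N+1/\phi)e^{-cN\phi}\Big),
\]
where we used $1/\rho\le1/m+N$, $m\ge\phi$ and $(N/t)^k\ll t^{-2}$.

Since $(1+x)e^{-cx}\ll x^{1-\kappa}$ for $x>0$, we have
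$(N+1/\phi)e^{-cN\phi}\ll N^{1-\kappa}\phi^{-\kappa}$. Now integrate over the
bounded range of $b$, recalling that $m=|b|+\phi$ and $t\phi\ge1$.
By~\eqref{eq:shift} and~\eqref{eq:kappa},
\[
|\cI_t(s)|\ll(t\phi)^{-k}+t^{-p}N^{1-\kappa}\phi^{-\kappa}\log t\ll(t\phi)^{-\kappa}.
\]
Choose $d'\in(d,\alpha\kappa)$. Potter's bounds give
\begin{equation}\label{eq:large}
|\cI_t(\sigma/a_t)|\ll|\sigma|^{-d'}\qquad\text{for }|\sigma|\ge\Lambda .
\end{equation}

The bounds~\eqref{eq:small} and~\eqref{eq:large} form an integrable majorant
for~\eqref{eq:int}. The lemma follows from~\eqref{eq:limit} and Fourier
inversion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GM}}

By Lemma~\ref{lem:red}, it suffices to prove~\eqref{eq:R}. The interiors of
$A_0$ and of its complement are countable unions of cylinders. So $A_0$ lies
between two sets of almost equal measure whose indicators are in $\cF_\theta$.
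By monotonicity, we may assume that $1_{A_0}\in\cF_\theta$.

We follow Breiman~\cite[Theorem~10.7]{Br}. Choose $\chi\in C_c^\infty$ with
$\check\chi>0$. (For instance, take any nonzero $\chi_1\in C_c^\infty$ and let
$\check\chi$ be the convolution of $|\check\chi_1|^2$ with a Gaussian.)
Apply Lemma~\ref{lem:key} to $\chi(\cdot-\xi)$, with $\zeta_1=1_{A_0}$ and
$\zeta_2=1_{B_0}$. For every $\xi$,
\[
\int e^{i\xi\cdot z}\check\chi(z)\,d\nu_t(z)\to
\btau^{-1}g(q)\mu(A_0)\mu(B_0)\int e^{i\xi\cdot z}\check\chi(z)\,dz .
\]
By L\'evy's continuity theorem, the finite measures $\check\chi\,\nu_t$ converge
weakly to the measure on the right. Integrating $1_E/\check\chi$
gives~\eqref{eq:R}.

In discrete time, choose $\omega\in C_c^\infty(-2\pi,2\pi)$ with
$\sum_{l\in\Z}\omega(b+2\pi l)\equiv1/(2\pi)$. Then $\omega(0)=1/(2\pi)$, and
$\check\omega$ restricted to $\Z$ is the indicator of $\{0\}$. Apply the argument
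above in $\R^d$, with the functions $\chi(s-\xi)\omega(b)e^{-ijb}$, where now
$\chi\in C_c^\infty(\R^d)$ and $\xi\in\R^d$.
This gives~\eqref{eq:R} for $E=K\times\{j\}$. \qed

\subsection{Relaxing the hypotheses when $d<\alpha^2$}\label{sec:relax}

We prove the last assertion of Theorem~\ref{thm:GM}. Now $N=1$, so Steps~1
and~2 use the bound on $\|L(\xi)^n\|$ only for $n\le1$, where it is trivial.
Two points remain to be checked.

The first is the resolvent bound. Away from $0$, it holds because $1$ is not in
the spectrum of $L(\xi)$. Near $0$, choose $\delta>0$ so that $\Re\psi>0$ on the
unit vectors with $|b|\le\delta|s|$. In this cone the proof of
Proposition~\ref{prop:res} applies. Outside it, $\phi(|\xi|)=o(|b|)$, so
$|1-\lambda|\approx|b|\approx m$ by~\eqref{eq:lambda}.

The second is that $L(\xi)^n\to0$ for almost every $\xi$, which we used to sum
the series. By Proposition~\ref{prop:L}, the $\xi$ for which $L(\xi)$ has
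spectral radius $1$ form a closed subgroup of $\R^{d+1}$. It is proper, since
$|\lambda(s,0)|<1$ for small $s\ne0$. Hence it has measure zero. \qed

\begin{rmk}[Lattice observables]
In discrete time with $d<\alpha^2$, let $w$ be $\Z^d$-valued with mean $\bar w$.
Impose the hypotheses on $w-\bar w$, requiring aperiodicity only when
$(s,b-s\cdot\bar w)\notin2\pi\Z^{d+1}$. Lemma~\ref{lem:key} applies to
$\chi(s,b)=\omega(b-s\cdot\bar w)\prod_i\omega(s_i)$, with $D$ a small
neighbourhood of its support. For $(l,j)\in\Z^d\times\Z$, the value
$\check\chi(l-j\bar w,j)$ is $1$ at the origin and $0$ elsewhere. This
gives~\eqref{eq:R} with counting measure. In the proof of Lemma~\ref{lem:red},
the function $H$ associated with $w$ is constant on each $A_i$ and $B_j$ once
$\delta<1$, so we can take $K^\pm=K=\{0\}$. Hence
$a_t^d\mu^\tau(A\cap F_t^{-1}B\cap\{w_t=l_t\})\to g(q)\mu^\tau(A)\mu^\tau(B)$
whenever $l_t\in\Z^d$ and $(l_t-t\bar w)/a_t\to q$.
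\end{rmk}

\section{Stable MLLT for Gibbs-Markov flows}\label{sec:two}

We turn to the two-sided setting of~\cite[Section~5]{MPT}. Here $Y$ is a metric
space, and $\cA_0$ consists of the measurable sets with $\mu$-null boundary.
There is a measure-preserving factor map $\bar\pi$ from $F$ onto a mixing
Gibbs-Markov map. Cylinders and separation times are lifted by $\bar\pi$, and
\begin{equation}\label{eq:two}
\operatorname{dist}(F^ky,F^ky')\ll\theta_0^k+\theta_0^{s(y,y')-k}.
\end{equation}

\begin{prop}
Theorem~\ref{thm:GM} holds in this setting, with \eqref{eq:reg} replaced by the
assumption that $\Psi=\bar\Psi\circ\bar\pi+G\circ F-G$, where $\bar\Psi$
satisfies \eqref{eq:reg} and $G$ is bounded and continuous.
\end{prop}

\begin{proof}
Regular variation, nondegeneracy and aperiodicity pass to $\bar\Psi$.
The proof of~\eqref{eq:R} in Section~\ref{sec:GM} used $\btau>0$ but not
$\tau>0$, so~\eqref{eq:R} holds on the factor. We must lift it to $Y$.

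First let $G=0$. By invariance of $\mu$, the measure $\nu_t$ is unchanged if we
replace $A_0$, $B_0$, $S_n$ by $F^{-k}A_0$, $F^{-k}B_0$,
$S_n+S_k\circ F^n-S_k$. By~\eqref{eq:two}, the image under $F^k$ of a
$2k$-cylinder has diameter $O(\theta_0^k)$. So for large fixed $k$, the cylinders
contained in $F^{-k}A_0$ fill it up to small measure. After refining them, we
may keep finitely many disjoint ones on which $S_k$ has small oscillation.
Do the same for $B_0$. Comparing sets as in Lemma~\ref{lem:red} gives
\[
\liminf_{t\to\infty}\nu_t(E)\ge\btau^{-1}g(q)\mu(A_0)\mu(B_0)|E| .
\]
This also holds when either or both of $A_0,B_0$ are replaced by their
complements. The four measures add up to the one for $A_0=B_0=Y$,
where~\eqref{eq:R} is known. So~\eqref{eq:R} holds for all four.

For general $G$, partition $Y$ by the preimages under $G$ of the cubes of a fine
grid. For almost every translate of the grid, this is a finite partition into
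sets in $\cA_0$. The same comparison of sets now absorbs $G\circ F^n-G$.
\end{proof}

\section{Applications to intermittent systems}\label{sec:app}

\subsection{Nonuniformly expanding maps and semiflows}\label{sec:NUE}

Let $T$ be a map of a bounded metric space, with a mixing Gibbs-Markov induced
map $F=T^R:Y\to Y$. Suppose that $R$ is integrable and constant on each $Y_j$,
and that $\operatorname{dist}(T^iy,T^iy')\ll d_{\theta_0}(y,y')$ for
$y,y'\in Y_j$ and $0\le i\le R$. Then $T$ is called \emph{nonuniformly
expanding}. A semiflow $T_t$ is nonuniformly expanding if it is uniformly
Lipschitz on bounded time intervals and has such a Poincar\'e map, with a
bounded H\"older return time $r$ satisfying $\inf r>0$. For maps, take $r=1$ and
use discrete time.

Put $\tau=\sum_{i<R}r\circ T^i$, $\pi(y,u)=T_uy$ and $\mu_M=\pi_*\mu^\tau$.
Let $v$ be bounded and H\"older with mean zero, and let $w=v\circ\pi$.

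\begin{prop}
Conditions \eqref{eq:reg} and (N4) hold, after increasing $\theta_0$.
\end{prop}

\begin{proof}
Let $V=\int_0^rv\circ T_u\,du$ (so $V=v$ for maps). Then $(V,r)$ is
$\eta$-H\"older for some $\eta>0$, and $S=\sum_{i<R}(V,r)\circ T^i$. On $Y_j$ it
follows that $|S(y)-S(y')|\ll R\,d_{\theta_0}(y,y')^\eta$, while
$R\ll\inf_{Y_j}\tau\ll M_j$. This proves~\eqref{eq:reg}.

On any $A\in\cA$ the coordinate $u$ is bounded, so $H$ is bounded and uniformly
continuous there. Intersecting $A$ with finitely many products of a long
cylinder and a short interval gives (N4).
\end{proof}

Applying Theorem~\ref{thm:GM} to $w$ gives the MLLT of~\cite[Theorem~7.2 and
Remark~7.4]{MPT} on the suspension. It passes to $v$ for all test sets whose
preimages under $\pi$ lie in $\cA$ modulo null sets. In particular, for a map
with first return time $R$, it passes to all sets in $\cA_0$.

\subsection{Intermittent maps}

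Let $T$ be the map~\eqref{eq:T} or a Thaler map as in Example~\ref{ex:Thaler},
with neutral fixed points $p_i$. We quote the standard properties of these maps
(see~\cite{Th,CFKM}). The map $T$ is mixing. Each compact set avoiding the $p_i$
lies in a finite union of intervals $Y$ whose first return map is as in
Subsection~\ref{sec:NUE}. The set $Y$ splits into parts $Y^{(i)}$ with
$\mu(Y^{(i)}\cap\{R>n\})\sim c_in^{-\alpha}$ and $c_i>0$. An excursion from
$Y^{(i)}$ spends a bounded number of steps outside any given neighbourhood
of $p_i$.

\begin{proof}[Proof of Theorem~\ref{thm:T} and Example~\ref{ex:Thaler}]
By continuity of $v$, we have $S=(v(p_i),1)R+o(R)$ on $Y^{(i)}$ as $R\to\infty$.
Hence $\Psi$ is regularly varying with $\ell$ constant, and
\[
\Re\psi(s,b)\approx\sum\nolimits_i|s\cdot v(p_i)+b|^\alpha .
\]
So the assumptions on the $v(p_i)$ give the nondegeneracy required in
Theorem~\ref{thm:GM}. The normalisation in the introduction is asymptotic to a
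constant multiple of the one in Section~\ref{sec:abs}, which only rescales $g$.

Suppose that $d<\alpha^2$. If $e^{i\xi\cdot S}\varphi=\varphi\circ F$ on $Y$,
extend $\varphi$ by $\varphi(x)=e^{-i(s\cdot v_j(x)+bj)}\varphi(T^jx)$, where $j$
is the first entrance time of $x$ to $Y$. Then
$e^{i(s\cdot v+b)}\varphi=\varphi\circ T$. So $s=0$ by the cohomological
assumption in Theorem~\ref{thm:T}, and $b\in2\pi\Z$ by mixing. This is
aperiodicity for $z=1$. Conversely, a solution on $M$ restricts to one on $Y$.
Hence our assumption follows from aperiodicity of $\Psi$ for any one inducing
set, which is the assumption in~\cite{MPT}.

Suppose that $d\ge\alpha^2$. Here, as in~\cite{MPT}, we assume that $\Psi$ is
aperiodic for the inducing set in use. The first coordinate of $v$ is at least
some $c>0$ near every $p_i$, so the first coordinate of $W$ is at least
$cR-O(1)$. Take any $\gamma<1$ above the threshold in (N3). If $n\le t^\gamma$
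and $R_n=t+O(1)$, then $|W_n|\ge ct-O(t^\gamma)$. As $x_t=o(t)$, the event in
(N3) is empty for large $t$.

In both cases, Theorem~\ref{thm:GM} gives the MLLT for intervals
$A,B\subset Y$. To obtain continuous test functions, approximate them uniformly
by step functions. The error is small because the MLLT with $A=B=Y$ bounds the
total mass.

It remains to identify $g$. Comparing the MLLT for two inducing sets shows that
$g$ does not depend on $Y$. Since any centring with $x_n/a_n\to q$ is allowed,
the convergence is locally uniform in $q$. Integrating over $q$ gives
$\liminf_n\mu_M(v_n/a_n\in O)\ge\mu_M(Y)^2\int_Og$ for every open set $O$.
Letting $\mu_M(Y)\to1$ shows that $g$ is the density of the limit of
$a_n^{-1}v_n$.
\end{proof}

\end{document}
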